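\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb,bbm,enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Br}{\on{Br}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Proj}{\on{Proj}}
\newcommand{\supp}{\on{supp}}
\newcommand{\open}{\on{open}}
\newcommand{\cone}{\on{cone}}
\newcommand{\comp}{\on{comp}}
\newcommand{\id}{\on{id}}
\newcommand{\sbull}{{\scriptscriptstyle\bullet}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\tH}{\mathrm{H}^{\sbull\sbull}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catM}{\mathscr{M}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakr}{\mathfrak{r}}
\newcommand{\bbN}{\mathbb{N}}
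\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbone}{\mathbbm{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question*}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Ample endotrivial complexes]{Ample endotrivial complexes: which twists are auspicious?}
\author{Claude}
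\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'omez and Miller identified the Balmer spectrum of the homotopy category of permutation modules for a finite group with the Proj of a cohomology ring twisted by one endotrivial complex, the sphere of the doubled regular representation. We determine all twists with this property, over every commutative ring: they are the endotrivial complexes whose h-marks decrease strictly along inclusions of $p$-subgroups. Over a Noetherian ring, we prove that the twisted cohomology ring is Noetherian if and only if the h-marks decrease weakly. For every twist with weakly decreasing h-marks, we exhibit Proj as a quotient of the Balmer spectrum and stratify it by the cohomology of certain Weyl groups. The twists need not be orientable or come from representation spheres, and the results extend to finite families of twists.
\end{abstract}

\maketitle

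\section*{Introduction}

Let $G$ be a finite group and $k$ a commutative ring, and let
\[\catK(G;k)=\on{K}_b(\mathsf{perm}(G;k)^\natural)\]
be the bounded homotopy category of direct summands of finitely generated permutation $kG$-modules. By work of Balmer--Gallauer \cite{BG25} over fields and of G\'omez \cite{Gom25} over Noetherian rings, its Balmer spectrum is a union of strata
\[\Spec^h(\rH^\sbull(\Weyl GH;k(\frakp))).\]
Here $\frakp$ is a prime of $k$, its residue field $k(\frakp)$ has characteristic $p$, and $\Weyl GH=N_G(H)/H$ is the Weyl group of a $p$-subgroup $H$. The graded endomorphism ring of the unit is just $k$, so it says nothing about how the strata over a given $\frakp$ fit together.

\subsection*{Twisted cohomology and the choice of a twist}
Invertible objects of $\catK(G;k)$, called \emph{endotrivial complexes}, supply the missing functions. An endotrivial $x$ has a twisted cohomology ring and a comparison map
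\[\tH_x=\bigoplus_{s\in\bbZ,\ n\in\bbN}\Hom(\bbone,x^{\otimes n}[s]),\qquad \comp_x\colon\Spc(\catK(G;k))\to\Spec^h(\tH_x),\]
and so does a finite family of endotrivials. Balmer--Gallauer \cite{BG25} found a family whose comparison map is an open immersion when $G$ is elementary abelian and $k$ is a field. Miller \cite{Mil25b} obtained an injective comparison map for all $p$-groups from the spheres of the irreducible real representations. The strongest result so far is due to G\'omez--Miller \cite[Theorem A]{GM26}: if $x=x_{\mathrm{reg}}$ is the sphere of $\mathbb{R}G^{\oplus2}$, then $\comp_x$ is a homeomorphism onto $\Proj(\tH_x)$ for all $G$ and $k$. They remark that other twists would serve as well.

\begin{question*}
For which $x$ is $\comp_x$ a homeomorphism onto $\Proj(\tH_x)$? What is $\Proj(\tH_x)$ when it is not the Balmer spectrum?
\end{question*}

They also prove that twisted cohomology over a Noetherian ring is finitely generated if the twists are shifts of orientable representation spheres \cite[Theorem B]{GM26}. Some hypothesis is needed, as inverses of spheres already produce non-Noetherian rings for cyclic groups of prime order.

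\begin{question*}
For which $x$ is $\tH_x$ Noetherian?
\end{question*}

\subsection*{Main results}
The answers depend only on the \emph{h-marks} of $x$. For $\frakp$ and $H$ as above, the Brauer quotient of $x\otimes_k k(\frakp)$ at $H$ has homology in a single degree $h_x(\frakp,H)$. For the sphere of a real representation $V$, this degree is $\dim V^H$. We call $x$ \emph{nef} if
\[h_x(\frakp,K)\geq h_x(\frakp,H)\quad\text{for all $\frakp$ and all $p$-subgroups $K<H$,}\]
and \emph{strictly nef} if all these inequalities are strict. Our main theorem is a numerical criterion for ampleness in the sense of Gallauer \cite{Gal25}.

\begin{mainthm}\label{thm:A}
Let $G$ be a finite group, $k$ a commutative ring, and $x\in\catK(G;k)$ an endotrivial. The following are equivalent.
\begin{enumerate}
\item The map $\comp_x$ is injective.
\item The endotrivial $x$ is ample.
\item The map $\comp_x$ is a homeomorphism onto $\Proj(\tH_x)$.
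\item The endotrivial $x$ is strictly nef.
\end{enumerate}
\end{mainthm}

The marks of $x_{\mathrm{reg}}$ are $2[G:H]$, so this contains the homeomorphism of G\'omez--Miller. Much smaller twists may suffice. For $A_5$ the icosahedral representation, of dimension $3$, can replace the representation of dimension $120$. There are also ample endotrivials no positive power of which is a shifted representation sphere (Examples \ref{ex:A5} and \ref{ex:PSL}).

The weak inequalities govern finite generation.

\begin{mainthm}\label{thm:B}
With $G$, $k$ and $x$ as above, the following are equivalent.
\begin{enumerate}
\item The map $\comp_x$ takes values in $\Proj(\tH_x)$.
\item The endotrivial $x$ is nef.
\end{enumerate}
If $k$ is Noetherian, they are also equivalent to each of the following.
\begin{enumerate}[resume]
\item The ring $\tH_x$ is Noetherian.
\item The $k$-algebra $\tH_x$ is finitely generated, and the twisted cohomology of every object of $\catK(G;k)$ is a finite module over it.
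\end{enumerate}
\end{mainthm}

We also compute Proj for all these twists. Call a $p$-subgroup $H$ \emph{saturated} (for $x$, at $\frakp$) if $h_x(\frakp,Q)<h_x(\frakp,H)$ for every $p$-subgroup $Q>H$.

\begin{mainthm}\label{thm:C}
If $x$ is nef, then $\comp_x\colon\Spc(\catK(G;k))\to\Proj(\tH_x)$ is closed and surjective, hence a quotient map. It induces a bijection
\[\bigsqcup_{\frakp\in\Spec(k)}\ \bigsqcup_{H}\ \Spec^h(\rH^\sbull(\Weyl GH;k(\frakp)))\xrightarrow{\ \sim\ }\Proj(\tH_x),\]
where $H$ runs over the conjugacy classes of $p$-subgroups saturated at $\frakp$.
\end{mainthm}

Lemma \ref{lem:collapse} says where the remaining strata go. Finally, the multigraded theory reduces to the case of one twist. The multigraded Proj is recalled in Definition \ref{def:proj}.

\begin{mainthm}\label{thm:D}
Let $\bx=(x_1,\dots,x_r)$ be any finite family of endotrivials.
\begin{enumerate}
\item The ring $\tH_\bx$ is Noetherian if and only if $k$ is Noetherian and every $x_i$ is nef.
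\item The map $\comp_\bx$ is a homeomorphism onto $\Proj(\tH_\bx)$ if and only if every $x_i$ is nef and $x_1\otimes\dots\otimes x_r$ is strictly nef.
\end{enumerate}
\end{mainthm}

One question is left open. A family with a non-nef member can still have an injective comparison map, even if no product of its members is ample (Example \ref{ex:family}). We do not classify such families. By Theorem \ref{thm:D}, their rings are never Noetherian.

\subsection*{Why h-marks?}
A subquotient $H/K$ of order $p$ plays the role of a curve in the spectrum, on which $x$ has degree $h_x(\frakp,K)-h_x(\frakp,H)$. In this language Theorem \ref{thm:A} is an analogue of Kleiman's criterion \cite{Kle66}, and Theorem \ref{thm:B} includes a base point free theorem.

For sufficiency, we use that a power of a nef twist becomes a shifted representation sphere after localizing $k$ and restricting to a $p$-subgroup. This rests on Miller's classification \cite{Mil25a} and on the realization of monotone dimension functions; see \cite{DH81,RY18}. Transferring cycles from these spheres gives the sections we need. The construction adapts the forerunner morphisms and the lifting arguments of \cite{Mil25b,GM26} to twists that are not spheres for $G$. Finite generation then follows by the induction in \cite[Appendix A]{GM26}. We do not use the main theorem of that paper.

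The hardest converse is that a Noetherian ring forces $x$ to be nef. If the ring is Noetherian, a Koszul object supported on the base locus has no sections in large twists. We produce such sections in the lowest degree of a minimal complex, using a subgroup in the base locus at which the h-mark is smallest.

\subsection*{Organization}
Sections \ref{sec:tt} and \ref{sec:perm} collect background. Section \ref{sec:fore} constructs sections of nef twists, and Section \ref{sec:semi} treats the formal consequences of having enough sections. Theorem \ref{thm:C} is proved in Section \ref{sec:nef}, and Theorems \ref{thm:A} and \ref{thm:B} in Section \ref{sec:nec}. Section \ref{sec:fam} contains Theorem \ref{thm:D} and the examples.

\section{Tensor-triangular geometry}\label{sec:tt}

In this section $\catK$ is an essentially small rigid tt-category with $\End^\sbull(\bbone)=k$ concentrated in degree zero. We write $x^n$ for tensor powers.

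\begin{recollection}
We use the following facts from \cite{Bal05} and \cite[\S2]{Bal10}. The space $\Spc(\catK)$ is spectral, so its constructible topology is compact. Supports of objects are closed and constructible, every closed set is an intersection of supports, and only the zero object has empty support.

A \emph{section} of an invertible object $x$ is a morphism $f\colon\bbone\to x[s]$, and $\open(f)$ is the complement of $\supp(\cone(f))$. One has $\open(f\otimes g)=\open(f)\cap\open(g)$. For every object $y$,
\begin{equation}\label{eq:nil}
\open(f)\cap\supp(y)=\varnothing\iff f^{\otimes n}\otimes y=0\ \text{ for some }n.
\end{equation}
The spectrum of a filtered colimit of tt-categories is the limit of their spectra; see for instance \cite[Lemma 2.12]{Lau23}.
\end{recollection}

\begin{recollection}
Let $\bx=(x_1,\dots,x_r)$ be a family of invertible objects. For $a\in\bbZ^r$ put $\bx^a=x_1^{a_1}\otimes\dots\otimes x_r^{a_r}$, and set
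\[\tH_\bx(y)=\bigoplus_{s\in\bbZ,\ a\in\bbN^r}\Hom(\bbone,\bx^a\otimes y[s]),\qquad\tH_\bx=\tH_\bx(\bbone).\]
We call $a$ the \emph{twist} of a homogeneous element, and call the element \emph{even} if $s$ and all $a_i$ are even. The tensor product makes $\tH_\bx$ a ring and $\tH_\bx(y)$ a module over it. Homogeneous elements commute up to square roots of $1$ in $k$, and even elements are central. There is a continuous map
\[\comp_\bx\colon\Spc(\catK)\to\Spec^h(\tH_\bx)\]
under which the basic open set $D(f)$ of a homogeneous element $f$ pulls back to $\open(f)$. See \cite{Bal10,DS14} and \cite[Appendix A]{Gal25}.
\end{recollection}

\begin{definition}\label{def:proj}
Let $e_1,\dots,e_r$ be the standard basis of $\bbN^r$. The open subspace $\Proj(\tH_\bx)\subseteq\Spec^h(\tH_\bx)$ consists of the primes that, for each $i$, omit a homogeneous element whose twist is a positive multiple of $e_i$. For $r=1$ these are the primes not containing the whole part of positive twist.

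Following \cite{Gal25}, the family $\bx$ is \emph{ample} if the sets $\open(f)$, for homogeneous $f\in\tH_\bx$, form a basis of the topology. An invertible object $x$ is \emph{semiample} if $\comp_x$ takes values in $\Proj(\tH_x)$, that is, if the sets $\open(f)$ with $f$ of positive twist cover $\Spc(\catK)$.
\end{definition}

\begin{observation}\label{obs:cone}
If $x$ is semiample, then by quasi-compactness finitely many sets $\open(f_j)$ with $f_j$ of positive twist cover the spectrum. This means that $\bigotimes_j\cone(f_j)=0$. Taking powers, we may assume that the $f_j$ are even and have the same twist.

For even $f\colon\bbone\to\bx^b[s]$, let $c(f)=\bx^{-b}[-s]\otimes\cone(f)$. The triangle $\bx^{-b}[-s]\to\bbone\to c(f)$ gives a module map
\[\tH_\bx(y)\to\tH_\bx(y\otimes c(f)).\]
In twists $a\in b+\bbN^r$, its kernel coincides with $f\cdot\tH_\bx(y)$.
\end{observation}

\section{Permutation modules}\label{sec:perm}

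We grade complexes homologically. In characteristic $p=0$, the term ``$p$-subgroup'' means the trivial subgroup.

\begin{recollection}\label{rec:fixed}
For $y\in\catK(G;k)$, the fixed points $y^G$ form a bounded complex of finitely generated projective $k$-modules, and
\[\Hom(\bbone,y[s])=\rH_{-s}(y^G).\]
The complex $y^G$ commutes with arbitrary base change $y\mapsto y_{k'}=y\otimes_kk'$, because the orbit sums are a basis of the fixed points of a permutation module. The category $\catK(G;k)$ is rigid, and the assignment $k\mapsto\catK(G;k)$ commutes with filtered colimits.
\end{recollection}

\begin{recollection}\label{rec:brauer}
Let $F$ be a field of characteristic $p$, let $H\leq G$ be a $p$-subgroup, and put $N=N_G(H)$ and $W=\Weyl GH$. The Brauer quotient of a $p$-permutation module $M$ is the $FW$-module
\[\Psi^H(M)=M^H\Big/\sum_{L<H}\Tr_L^H(M^L),\]
with projection $\Br_H\colon M^H\to\Psi^H(M)$. We use the following facts from \cite{Bro85}.

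For a $G$-set $X$ one has $\Psi^H(FX)=F(X^H)$, and $\Br_H$ discards the basis elements not fixed by $H$. The functor $\Psi^H$ preserves tensor products and duals, and so induces a tt-functor $\catK(G;F)\to\catK(W;F)$. If $U$ is indecomposable, then $\Psi^H(U)\neq0$ if and only if $H$ lies in a vertex of $U$. If $H$ is a vertex of $U$, then $\Psi^H(U)$ is projective.

Transfers to $N$ from subgroups not containing $H$ are killed by $\Br_H$. Hence, for $T\leq G$ and $z\in M^T$, the Mackey formula gives
\begin{equation}\label{eq:mackey}
\Br_H(\Tr_T^Gz)=\sum_{\substack{g\in N\backslash G/T\\ H^g\leq T}}\Tr_{(N\cap gTg^{-1})/H}^{W}\bigl(g\cdot\Br_{H^g}(z)\bigr).
\end{equation}
In particular $\Br_H\Tr_H^G=\Tr_1^W\Br_H$. All maps in \eqref{eq:mackey} are natural in $M$, so the formula also holds for homology classes of fixed point complexes.
\end{recollection}

\begin{notation}\label{not:points}
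Let $\frakp\in\Spec(k)$ have residue field $F$ of characteristic $p$, and let $H$ be a $p$-subgroup with Weyl group $W$. Base change, the Brauer quotient and passage to the derived category give a tt-functor
\[\check\Psi^H_\frakp\colon\catK(G;k)\to\catK(G;F)\to\catK(W;F)\to\on{D}_b(FW).\]
By \cite{BCR97} and \cite[Proposition 8.5]{Bal10}, the comparison map identifies the spectrum of $\on{D}_b(FW)$ with $\Spec^h(\rH^\sbull(W;F))$. We write $\catP(\frakp,H,\frakq)$ for the image in $\Spc(\catK(G;k))$ of a homogeneous prime $\frakq$. The set of these points is the \emph{stratum} of $(\frakp,H)$, and it depends only on the conjugacy class of $H$. The maximal homogeneous ideal gives the point $\catM(\frakp,H)=\ker\check\Psi^H_\frakp$.
\end{notation}

\begin{proposition}\label{prop:points}
For any commutative ring $k$, every point of $\Spc(\catK(G;k))$ has the form $\catP(\frakp,H,\frakq)$.
\end{proposition}

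\begin{proof}
Over a field this is \cite[Theorem 2.10]{BG25}. It therefore suffices to show that every point $\catP$ comes from a residue field of $k$. For Noetherian $k$ this is \cite[Theorem 6.18]{Gom25}.

In general, write $k$ as the union of its finitely generated subrings $k_i$. Let $\frakp$ be the image of $\catP$ in $\Spec(k)$, and let $F_i$ be the residue field of $k_i$ at $\frakp\cap k_i$. Let $Z_i\subseteq\Spc(\catK(G;F_i))$ be the fiber over the image of $\catP$ in $\Spc(\catK(G;k_i))$. The sets $Z_i$ are nonempty by the Noetherian case, and compact Hausdorff in the constructible topology. Their limit is thus nonempty. As $k(\frakp)=\bigcup F_i$, an element of this limit is a point of $\Spc(\catK(G;k(\frakp)))$ mapping to $\catP$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $k$ be local with residue field $F$. Two endotrivials over $k$ that become isomorphic over $F$ are isomorphic.
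\end{lemma}

\begin{proof}
It suffices to consider $z$ with $z_F\cong\bbone$. The perfect complex $z^G$ has reduction $F[0]$, so it is homotopy equivalent to $k[0]$. Hence an isomorphism $\bbone\to z_F$ lifts to a morphism $\bbone\to z$. Its cone $c$ satisfies $c_F=0$. The perfect complex $(c^*\otimes c)^G$ then has acyclic reduction, so it is acyclic. Thus $\id_c=0$.
\end{proof}

\section{Endotrivial complexes and forerunners}\label{sec:fore}

\begin{notation}\label{not:marks}
Let $x$ be an endotrivial, and keep Notation \ref{not:points}. The invertible object $\check\Psi^H_\frakp(x)$ is a one-dimensional character of $W$ placed in one degree, the h-mark $h_x(\frakp,H)$. If $|G|$ divides $n$, the $n$th power of this character is trivial. A section $f\colon\bbone\to x^n[s]$ then defines a class
\[\check\Psi^H_\frakp(f)\in\rH^{nh_x(\frakp,H)+s}(W;F),\]
well defined up to a nonzero scalar, and
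\begin{equation}\label{eq:test}
f\in\comp_x(\catP(\frakp,H,\frakq))\iff\check\Psi^H_\frakp(f)\in\frakq.
\end{equation}
A homogeneous prime is determined by its elements of twist divisible by any fixed positive integer, so \eqref{eq:test} determines $\comp_x$.
\end{notation}

\begin{recollection}\label{rec:spheres}
For a real representation $V$ of $G$, choose a finite $G$-CW structure on its one-point compactification $S^V$ \cite{Ill83}. The reduced cellular chain complex $x_V=\tilde C(S^V;k)$ is endotrivial, and $x_{V\oplus V'}\cong x_V\otimes x_{V'}$; see \cite[\S3]{GM26}. Over a field, $\Psi^H(x_V)$ is the chain complex of $S^{V^H}$. So the marks of $x_V$ are the real dimensions $\dim V^H$.

We need three results about a $p$-group $T$ and a field $F$ of characteristic $p>0$.
\begin{enumerate}
\item Taking h-marks is an isomorphism from the Picard group of $\catK(T;F)$ to the group of Borel--Smith functions on $T$ \cite{Mil25a}.
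\item Every Borel--Smith function on $T$ is the dimension function of a virtual real representation \cite{DH81}, \cite[III.5]{tD87}.
\item Every nontrivial simple $\bbQ T$-module is the kernel of the projection $\bbQ(T/K)\to\bbQ(T/H)$ for some $K<H\leq T$ with $[H:K]=p$. This is Bouc's form of the Ritter--Segal theorem \cite{Bou01}.
\end{enumerate}
\end{recollection}

The next lemma combines these results. Its use of (c) is as in \cite[\S6]{RY18}.

\begin{lemma}\label{lem:sphere}
Let $k$ be local with maximal ideal $\frakp$ and residue characteristic $p$. Let $T$ be a $p$-group and $x\in\catK(T;k)$ an endotrivial such that $h_x(\frakp,-)$ is weakly decreasing. Then $x^n\cong x_V[t]$ for some $n>0$, some $t\in\bbZ$ and some complex representation $V$ of $T$.
\end{lemma}

\begin{proof}
For $T=1$ this follows from Lemma \ref{lem:local}, so let $p>0$. By (a) and (b), $h=h_x(\frakp,-)$ is the dimension function of a virtual real representation. Galois conjugate characters have the same dimension function, and every rational-valued character has a multiple afforded over $\bbQ$. Hence $mh$ is the dimension function of a virtual rational representation
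\[U=a_0\bbQ+\sum_{i\geq1}a_iU_i\]
for some $m>0$, where the $U_i$ are the nontrivial simple $\bbQ T$-modules. Choose $K<H$ for $U_i$ as in (c). By Frobenius reciprocity,
\[a_i\dim_\bbQ\End_{\bbQ T}(U_i)=\dim U^K-\dim U^H=m(h(K)-h(H))\geq0.\]
So $V=\mathbb{C}\otimes_\bbQ\bigoplus_{i\geq1}U_i^{\oplus a_i}$ is an actual representation. The endotrivials $x^{2m}$ and $x_V[2a_0]$ have the same marks at $\frakp$. They are isomorphic by (a) and Lemma \ref{lem:local}.
\end{proof}

We can now construct sections with a prescribed value on a saturated stratum. The case $\xi=1$ gives forerunners for nef twists.

\begin{proposition}\label{prop:lift}
Let $x$ be nef, let $\frakp$ have residue field $F$ of characteristic $p$, and let $H$ be a $p$-subgroup saturated at $\frakp$, with Weyl group $W$. For every $\xi\in\rH^i(W;k_\frakp)$ there is a section $f$ of a power $x^n$, with $n$ a positive multiple of $|G|$, such that:
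\begin{enumerate}
\item $\check\Psi^H_\frakp(f)$ equals the image $\xi_F\in\rH^i(W;F)$ of $\xi$, up to a factor in $F^\times$;
\item $\check\Psi^Q_\frakp(f)=0$ for every $p$-subgroup $Q$ not conjugate to a subgroup of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
A section over $k_\frakp$ comes from $k$ after multiplication by an element outside $\frakp$. So we may assume that $k$ is local with maximal ideal $\frakp$.

Let $T$ be a Sylow $p$-subgroup of $N=N_G(H)$; it contains $H$. By Lemma \ref{lem:sphere}, $\Res^G_Tx^n\cong x_V[t]$ with $V$ complex. Put $d=\dim V^H$. As $H$ is saturated, $\dim V^Q<d$ whenever $H<Q\leq T$. Replacing $(n,V,t)$ by a multiple, we may assume that $|G|$ divides $n$ and that
\[\dim V^Q<d-i\quad\text{whenever }H<Q\leq T.\]
Then every cell of $S^{V^H}$ of dimension at least $d-i$, other than the base point, has stabilizer exactly $H$.

Consider the subcomplex $C=\tilde C(S^{V^H};k)$ of $x_V$. It is a complex of $k(T/H)$-modules in degrees at most $d$, and it is free in degrees $d-i,\dots,d$. Its homology is $k[d]$, with trivial action because $V^H$ is complex. In the spectral sequence
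\[E_1^{j,q}=\rH^q(T/H;C_{d-j})\Longrightarrow\rH^{j+q}(T/H;k),\]
the terms with $q>0$ and $j\leq i$ vanish. The edge map
\[\rH_{d-i}(C^{T/H})\to\rH^i(T/H;k)\]
is therefore surjective. Choose an invariant cycle $z\in C_{d-i}$ representing $\Res^W_{T/H}\xi$. It defines a section $f_T$ of $\Res^G_Tx^n$.

Every cell occurring in $z$ has stabilizer $H$. Hence $\Psi^Q((f_T)_F)=0$ for all $Q\leq T$ not contained in $H$. Moreover, $\Psi^H((f_T)_F)$ is given by the cycle $z_F$, which represents $\Res^W_{T/H}\xi_F$.

Set $f=\Tr_T^Gf_T$. By \eqref{eq:mackey}, $\Psi^Q(f_F)$ is a sum of transfers of conjugates of the classes $\Psi^{Q^g}((f_T)_F)$ with $Q^g\leq T$. Only terms with $Q^g\leq H$ can be nonzero, which proves (b). For $Q=H$ this condition forces $g\in N$, so a single double coset contributes. Up to a nonzero scalar we obtain
\[\check\Psi^H_\frakp(f)=\Tr_{T/H}^W\Res^W_{T/H}\xi_F=[N:T]\,\xi_F.\]
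Since $[N:T]$ is nonzero in $F$, this proves (a).
\end{proof}

\section{Twisted cohomology of semiample twists}\label{sec:semi}

\subsection{Finite generation}
The following is essentially \cite[Theorem C]{GM26}. We include the argument, which is theirs.

\begin{proposition}\label{prop:fg}
Let $k$ be Noetherian and let $x_1,\dots,x_r$ be semiample. There is a subalgebra $B\subseteq\tH_\bx$, generated over $k$ by finitely many even elements, such that $\tH_\bx(y)$ is a finite $B$-module for every $y\in\catK(G;k)$.
\end{proposition}

\begin{proof}
By Observation \ref{obs:cone}, there are $n>0$ and finitely many even sections $f_{ij}$ of twist $ne_i$ with $\bigotimes_jc(f_{ij})=0$ for each $i$. Let $B$ be the algebra they generate. The $B$-module $\tH_\bx(y)$ is the direct sum of the twisted cohomologies of the objects $\bx^b\otimes y$, for $b\in\{0,\dots,n-1\}^r$, with respect to the family $(x_1^n,\dots,x_r^n)$. So we may assume that $f_{ij}$ has twist $e_i$.

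We induct on $r$. The case $r=0$ holds because $y^G$ is perfect. Let $r>0$, let $f=f_{rj}$, and put $M=\tH_\bx(y)$. By Observation \ref{obs:cone}, the submodule of $M/fM$ in twists with $a_r\geq1$ embeds in $\tH_\bx(y\otimes c(f))$. The quotient by this submodule is $\tH_{(x_1,\dots,x_{r-1})}(y)$, which is finite by induction.

Thus, if $\tH_\bx(y\otimes c(f))$ is finite over $B$, so is $M/fM$. Then so is $M$, because $f$ raises $a_r$ and $a_r$ is bounded below. Now start from the zero object $y\otimes\bigotimes_jc(f_{rj})$ and remove the factors one at a time.
\end{proof}

\subsection{The comparison map is closed}
In this subsection $k$ is arbitrary and $x$ is semiample. We use a twisted form of the Nakayama argument in \cite[Proposition 2.7]{Lau23}.

\begin{lemma}\label{lem:det}
Let $f,g\in\tH_x$ be even, with the twist of $g$ at least that of $f$. If $g\otimes y\otimes c(f)=0$, then some homogeneous element of the form $g'=g^l-fu$ satisfies $g'\otimes y=0$.
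\end{lemma}

\begin{proof}
The hypotheses involve only finitely many objects, morphisms and relations. This includes semiampleness, by Observation \ref{obs:cone}. They therefore descend to a finitely generated subring of $k$, and we may assume that $k$ is Noetherian.

By Proposition \ref{prop:fg}, $E=\tH_x(y^*\otimes y)$ is finite over the commutative subring generated by all even elements. Since $g$ kills $\tH_x(y^*\otimes y\otimes c(f))$, Observation \ref{obs:cone} gives $gE\subseteq fE$. The determinant trick, applied to homogeneous generators of $E$, yields a homogeneous element $g^l-fu$ that kills $E$. In particular it kills $\id_y\in E$.
\end{proof}

\begin{proposition}\label{prop:closed}
The map $\comp_x\colon\Spc(\catK(G;k))\to\Proj(\tH_x)$ is closed and surjective.
\end{proposition}

\begin{proof}
Fix $\frakr\in\Proj(\tH_x)$. Say that an object $y$ is \emph{visible} if every homogeneous $g$ with $g\otimes y=0$ belongs to $\frakr$.

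If $y$ is visible and $f\in\frakr$ is even, then $y\otimes c(f)$ is visible. Indeed, suppose that $g\notin\frakr$ kills $y\otimes c(f)$. Multiplying $g$ by an element of positive twist outside $\frakr$ and taking a power, we may assume that $g$ is even of large twist. Lemma \ref{lem:det} then gives an element outside $\frakr$ that kills $y$, a contradiction.

Let $Z=\bigcap_\alpha\supp(y_\alpha)$, where the $y_\alpha$ form a collection of visible objects closed under tensor products. For even $f_1,\dots,f_l\in\frakr$ and homogeneous $g\notin\frakr$, the constructible set
\[\supp\bigl(y_\alpha\otimes c(f_1)\otimes\dots\otimes c(f_l)\bigr)\cap\open(g)\]
is nonempty by \eqref{eq:nil}. These sets are closed under finite intersections, so by compactness they have a common point. This point lies in $Z$ and maps to $\frakr$.

The unit is visible, so $\comp_x$ is surjective. Now let $Z$ be any closed set, and suppose that $\frakr$ lies in the closure of $\comp_x(Z)$. Every object $y$ with $Z\subseteq\supp(y)$ is visible: if $g\otimes y=0$, then $D(g)$ misses $\comp_x(Z)$, so $g\in\frakr$. Hence $\frakr\in\comp_x(Z)$.
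\end{proof}

\section{The geometry of a nef twist}\label{sec:nef}

We first show that the strata of unsaturated subgroups contribute nothing new to Proj.

\begin{lemma}\label{lem:collapse}
Let $x$ be nef and let $H$ be a $p$-subgroup that is not saturated at $\frakp$. There is a $p$-subgroup $\bar H>H$ with $h_x(\frakp,\bar H)=h_x(\frakp,H)$ such that $\comp_x$ maps the stratum of $(\frakp,H)$ into the image of the stratum of $(\frakp,\bar H)$.
\end{lemma}

\begin{proof}
Let $F=k(\frakp)$. Some $p$-subgroup $Q>H$ has the same mark as $H$. As $x$ is nef, so does $N_Q(H)$, which strictly contains $H$. Choose a Sylow $p$-subgroup $T$ of $N_G(H)$ containing $N_Q(H)$. By Lemma \ref{lem:sphere}, $\Res^G_Tx_F^n\cong x_V[t]$ for some positive multiple $n$ of $|G|$.

Let $\bar H$ be the kernel of the action of $T$ on $V^H$. It is normal in $T$, it contains $N_Q(H)$, and $V^{\bar H}=V^H$. In particular $\bar H>H$ has the same mark as $H$.

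Let $f$ be a section whose twist is a multiple $ln$ of $n$. Up to shift, $\Res^G_Tf_F$ is given by a $T$-invariant cycle $z$ on $(S^V)^{\wedge l}$. A cell of this sphere is fixed by $H$ if and only if it is fixed by $\bar H$, so $\Br_H(z)=\Br_{\bar H}(z)$. Consequently, up to a nonzero scalar, the classes $\check\Psi^H_\frakp(f)$ and $\check\Psi^{\bar H}_\frakp(f)$ have the same image under the maps
\[\rH^\sbull(\Weyl GH;F)\xrightarrow{\ \rho\ }\rH^\sbull(T/H;F)\xleftarrow{\ \bar\rho\ }\rH^\sbull(\Weyl G{\bar H};F).\]
Here $\rho$ is restriction, and $\bar\rho$ is restriction to $T/\bar H$ followed by inflation.

The map $\rho$ is injective, since $T/H$ is a Sylow subgroup, and it is finite \cite{Eve61}. So every homogeneous prime of its source has the form $\rho^{-1}(\frakq)$ with $\frakq$ a homogeneous prime. By \eqref{eq:test},
\[\comp_x\bigl(\catP(\frakp,H,\rho^{-1}\frakq)\bigr)=\comp_x\bigl(\catP(\frakp,\bar H,\bar\rho^{-1}\frakq)\bigr).\qedhere\]
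\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:points} and repeated use of Lemma \ref{lem:collapse}, every point of the spectrum has the same image as a point in the stratum of a saturated subgroup. For saturated $H$, Proposition \ref{prop:lift} with $\xi=1$ gives a section $\iota_H$ of positive twist that is invertible on the whole stratum of $(\frakp,H)$. Hence $x$ is semiample. By Proposition \ref{prop:closed}, $\comp_x$ is closed and surjective onto Proj. It follows that the map from the saturated strata to Proj is surjective as well.

For injectivity, suppose that $\catP(\frakp,H,\frakq)$ and $\catP(\frakp',H',\frakq')$ have the same image, with $H$ and $H'$ saturated. Intersecting this image with $k\subseteq\tH_x$ gives $\frakp=\frakp'$. The section $\iota_H$ is invertible at the first point, hence at the second. By Proposition \ref{prop:lift}(b), $H'$ is conjugate to a subgroup of $H$. By symmetry the two subgroups are conjugate, and we may take $H=H'$.

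Let $W=\Weyl GH$. By Proposition \ref{prop:lift}(a) and \eqref{eq:test}, the primes $\frakq$ and $\frakq'$ have the same preimage in $\rH^\sbull(W;k_\frakp)$. Lau \cite[Theorem 1.8]{Lau23} proves that, if $A'$ is a localization of a quotient of a commutative ring $A$, then
\[\Spec^h(\rH^\sbull(W;A'))\to\Spec^h(\rH^\sbull(W;A))\times_{\Spec(A)}\Spec(A')\]
is a homeomorphism. Taking $A=k_\frakp$ and $A'=k(\frakp)$ gives $\frakq=\frakq'$.
\end{proof}

\section{Necessity of the conditions on h-marks}\label{sec:nec}

\subsection{Subquotients of prime order}
Any inclusion of $p$-subgroups refines to a chain with steps of index $p$. So if $x$ fails to be nef, or strictly nef, it fails on such a step.

\begin{lemma}\label{lem:curve}
Let $K<H$ be $p$-subgroups with $[H:K]=p$ and $h_x(\frakp,K)\leq h_x(\frakp,H)$. Then $\catM(\frakp,K)$ and $\catM(\frakp,H)$ are distinct points with the same image under $\comp_x$. If the inequality is strict, this image lies outside $\Proj(\tH_x)$.
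\end{lemma}

\begin{proof}
The module $k(G/K)$ belongs to $\catM(\frakp,H)$ and not to $\catM(\frakp,K)$, so the points are distinct. Let $F=k(\frakp)$, and consider the tt-functor
\[\Theta\colon\catK(G;k)\to\catK(H/K;F),\qquad\Theta(y)=\Psi^K(\Res^G_Hy_F).\]
Both points lie in the image of $\Spc(\Theta)$. The marks of $\Theta(x)$ are $h_x(\frakp,K)$ at the trivial subgroup and $h_x(\frakp,H)$ at $H/K$. Thus $\Theta(x)^{-1}$ is nef, and hence semiample by Theorem \ref{thm:C}.

Suppose that a section $f$ of twist $n\geq0$ is invertible at one of the two points. Then $\Theta(f)$ is invertible at some point of $\Spc(\catK(H/K;F))$. Choose a section $g$ of $\Theta(x)^{-m}$, with $m>0$, that is invertible at this same point. The product $\Theta(f)^{\otimes m}\otimes g^{\otimes n}$ is a nonzero homogeneous element of $\End^\sbull(\bbone)=F$, so it is invertible everywhere. Therefore $\Theta(f)$ is an isomorphism. It follows that $f$ is invertible at both points, and that $nh_x(\frakp,K)=nh_x(\frakp,H)$. This proves both remaining claims.
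\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The implication (c)$\Rightarrow$(b) holds because the sets $D(f)$ form a basis of Proj. The implication (b)$\Rightarrow$(a) holds because the spectrum is a $T_0$-space. Lemma \ref{lem:curve} gives (a)$\Rightarrow$(d).

If (d) holds, then every $p$-subgroup is saturated. By Theorem \ref{thm:C} and Proposition \ref{prop:points}, $\comp_x$ is a closed continuous bijection onto Proj. This is (c).
\end{proof}

\begin{remark}
For ample $x$ and a section $f$ of positive twist, the homeomorphism identifies $\open(f)$ with the homogeneous spectrum of the twist-zero part of $\tH_x[f^{-1}]$. This ring is the graded endomorphism ring of the unit after inverting $f$ \cite{DS14}. So every strictly nef twist gives an affine cover of the kind constructed for $x_{\mathrm{reg}}$ in \cite{GM26}.
\end{remark}

\subsection{Noetherian twists are nef}
A bounded complex of $p$-permutation modules over a field is \emph{minimal} if it has no nonzero contractible direct summand. Every object of $\catK(G;F)$ has a minimal representative. The next lemma is a variation on Bouc's criterion for splitting a map by means of its Brauer quotients \cite{Bou98}.

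\begin{lemma}\label{lem:minimal}
Let $F$ be a field of characteristic $p$ and let $y\in\catK(G;F)$ be minimal. If $\Psi^Q(y_j)\neq0$, then $\rH_l(\Psi^Py)\neq0$ for some $p$-subgroup $P\geq Q$ and some $l\leq j$.
\end{lemma}

\begin{proof}
Choose a $p$-subgroup $P\geq Q$ maximal such that $\Psi^P(y_l)\neq0$ for some $l\leq j$, and take the least such $l$. Let $U$ be an indecomposable summand of $y_l$ with $\Psi^P(U)\neq0$. By maximality, $P$ is a vertex of $U$. By Higman's criterion, $\id_U=\Tr_P^G\varphi$ for some $\varphi\in\End_{FP}(U)$.

Suppose that $\rH_l(\Psi^Py)=0$, and let $\partial\colon y_{l+1}\to U$ be the component of the differential. As $\Psi^P(y_{l-1})=0$, the map $\Psi^P(\partial)$ is surjective. Since $\Psi^P$ preserves tensor products and duals, the Brauer map
\[\Hom_{FP}(U,y_{l+1})\to\Hom_F(\Psi^PU,\Psi^Py_{l+1})\]
is surjective. So there is an $FP$-linear map $\sigma\colon U\to y_{l+1}$ with $\Br_P(\partial\sigma)=\Br_P(\varphi)$. Then
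\[\Br_P(\partial\circ\Tr_P^G\sigma)=\Tr_1^{\Weyl GP}\Br_P(\varphi)=\Br_P(\id_U)=\id_{\Psi^PU}.\]
The endomorphism $\partial\circ\Tr_P^G\sigma$ of the indecomposable module $U$ is thus not nilpotent, so it is invertible. Hence $y$ has a contractible summand $U\xrightarrow{\sim}U$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:noeth}
If the ring $\tH_x$ is Noetherian, then $x$ is nef.
\end{theorem}

\begin{proof}
Let $f_i\colon\bbone\to x^{n_i}[s_i]$, with $n_i>0$, be finitely many generators of the ideal of elements of positive twist. They generate $\tH_x$ as a $k$-algebra. Put $c=\bigotimes_i\cone(f_i)$.

\emph{Step 1: vanishing in large twists.}
For $j\geq0$, the module $\tH_x(x^j)$ is a regraded ideal of $\tH_x$, so it is finite. The object $c$ is an iterated cone of shifts of such powers $x^j$. Hence $\tH_x(c)$ is a finite module. Each $f_i$ acts nilpotently on it by \eqref{eq:nil}, so it vanishes in large twists. For $n\gg0$ the bounded complex of projectives $(x^n\otimes c)^G$ is therefore acyclic, hence contractible. By Recollection \ref{rec:fixed},
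\begin{equation}\label{eq:vanish}
\rH_*\bigl(((x^n\otimes c)_F)^G\bigr)=0\quad\text{for $n\gg0$ and every residue field $F$ of $k$.}
\end{equation}

\emph{Step 2: choice of a subgroup.}
Suppose that $x$ is not nef. By Lemma \ref{lem:curve}, there are a prime $\frakp$ and a point of the form $\catM(\frakp,Q)$ at which no $f_i$ is invertible. Write $F=k(\frakp)$ and $h=h_x(\frakp,-)$. The set
\[\Sigma=\{Q\mid\check\Psi^Q_\frakp(c)\neq0\}\]
of $p$-subgroups is then nonempty. Let $v$ be the minimum of $h$ on $\Sigma$. Choose $H\in\Sigma$ maximal under inclusion subject to $h(H)=v$, and put $W=\Weyl GH$.

For $Q\in\Sigma$, no $\check\Psi^Q_\frakp(f_i)$ is an isomorphism. After forgetting the group action, $\check\Psi^Q_\frakp(f_i)$ is therefore the zero map $F\to F[n_ih(Q)+s_i]$. By the K\"unneth formula, the lowest nonzero homology of $\check\Psi^Q_\frakp(x^n\otimes c)$ lies in degree
\[nh(Q)+\beta(h(Q)),\qquad\text{where }\beta(t)=\sum_i\min(1,n_it+s_i).\]
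The function $\beta$ is weakly increasing. Let $n\geq2$, put $b=nv+\beta(v)$, and let $y$ be a minimal representative of $(x^n\otimes c)_F$. We obtain:
\begin{enumerate}[label=(\roman*)]
\item for every $Q$, the homology of $\Psi^Qy$ vanishes in degrees below $b$;
\item for every $Q>H$, the homology of $\Psi^Qy$ vanishes in degrees at most $b+1$.
\end{enumerate}
For (ii), note that either $Q\notin\Sigma$ or $h(Q)\geq v+1$.

Let $\chi$ be the character of $W$ on the homology of $\check\Psi^H_\frakp(x)$. All composition factors of the homology of $\check\Psi^H_\frakp(c)$ are powers of $\chi$. So the nonzero module $\rH_{\beta(v)}(\check\Psi^H_\frakp c)$ has a quotient $\chi^j$, and $\rH_b(\Psi^Hy)$ has the quotient $\chi^{n+j}$. As $\chi$ has finite order, there are arbitrarily large $n$ for which:
\begin{enumerate}[label=(\roman*),start=3]
\item the space of coinvariants $\rH_b(\Psi^Hy)_W$ is nonzero.
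\end{enumerate}

\emph{Step 3: a surviving class.}
Fix such an $n$, large enough for \eqref{eq:vanish}. By (i) and Lemma \ref{lem:minimal}, $y$ is zero in degrees below $b$. By (ii) and the same lemma, $\Psi^Q$ kills $y_b$ and $y_{b+1}$ for all $Q>H$. Every indecomposable summand of these two terms that survives $\Psi^H$ thus has vertex $H$. So $\Psi^H(y_b)$ and $\Psi^H(y_{b+1})$ are projective $FW$-modules.

On projective modules, $\Tr_1^W$ induces a natural isomorphism from coinvariants to invariants. Since coinvariants are right exact,
\[\rH_b\bigl((\Psi^Hy)^W\bigr)\cong\rH_b(\Psi^Hy)_W\neq0.\]
The chain map $\Br_H\colon y^G\to(\Psi^Hy)^W$ is surjective in degree $b$, because $\Br_H\Tr_H^G=\Tr_1^W\Br_H$ and $\Psi^H(y_b)$ is projective. Both complexes vanish below degree $b$, so this map is surjective on $\rH_b$. Hence $\rH_b(y^G)\neq0$, contradicting \eqref{eq:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
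Theorem \ref{thm:C} gives (b)$\Rightarrow$(a), and Lemma \ref{lem:curve} gives (a)$\Rightarrow$(b). Let $k$ be Noetherian. Proposition \ref{prop:fg} gives (a)$\Rightarrow$(d). An algebra with finitely many homogeneous generators is finite over the central subalgebra generated by their squares, so (d)$\Rightarrow$(c). Finally, (c)$\Rightarrow$(b) is Theorem \ref{thm:noeth}.
\end{proof}

\section{Families and examples}\label{sec:fam}

\subsection{Families of twists}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(a) The rings $k$ and $\tH_{x_i}$ are quotients of $\tH_\bx$. So Theorem \ref{thm:noeth} gives necessity. Sufficiency follows from Theorem \ref{thm:C} and Proposition \ref{prop:fg}.

(b) The map $\comp_\bx$ takes values in Proj if and only if every $x_i$ is semiample, that is, nef. Assume this, and put $x=x_1\otimes\dots\otimes x_r$. The ring $\tH_x$ is the part of $\tH_\bx$ in the diagonal twists $(n,\dots,n)$. Contraction of primes defines a continuous map
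\[\pi\colon\Proj(\tH_\bx)\to\Proj(\tH_x)\]
with $\comp_x=\pi\circ\comp_\bx$. As $x$ is nef, $\pi$ is surjective by Theorem \ref{thm:C}.

Let $\frakr\in\Proj(\tH_\bx)$ and let $f\notin\frakr$ be homogeneous. Choose $n>0$ and elements $g_i\notin\frakr$ of twist $ne_i$. For suitable $b_i>0$, the element $u=f^n\prod_ig_i^{b_i}$ has diagonal twist, and $\frakr\in D(u)\subseteq D(f)$. So the open sets pulled back along $\pi$ form a basis of the $T_0$-space $\Proj(\tH_\bx)$. Hence $\pi$ is a homeomorphism, and the claim follows from Theorem \ref{thm:A}.
\end{proof}

The proof shows that Theorem \ref{thm:C}, applied to $x_1\otimes\dots\otimes x_r$, computes $\Proj(\tH_\bx)$ for every nef family.

\subsection{Representation spheres}

\begin{corollary}\label{cor:reps}
Let $V$ be a real representation of $G$, orientable or not. Then $x_V$ is nef. It is ample if and only if the following holds for every prime $p$ not invertible in $k$ and every Sylow $p$-subgroup $S$: each nontrivial irreducible complex character of $S$ has a Galois conjugate occurring in $\Res^G_S(\mathbb{C}\otimes V)$.
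\end{corollary}

\begin{proof}
The positive residue characteristics of $k$ are the primes not invertible in $k$. For $K<H\leq S$, the difference $\dim V^K-\dim V^H$ is the inner product of the character of $V$ with that of
\[\ker\bigl(\bbQ(S/K)\to\bbQ(S/H)\bigr).\]
This kernel is nonzero and has no trivial constituent. By Recollection \ref{rec:spheres}(c), every nontrivial simple $\bbQ S$-module occurs as such a kernel. So all the differences are positive if and only if $V$ has positive inner product with every nontrivial simple $\bbQ S$-module. The complex constituents of a simple $\bbQ S$-module form one Galois orbit. Now apply Theorem \ref{thm:A}.
\end{proof}

\begin{example}\label{ex:A5}
Let $V$ be the icosahedral representation of $A_5$. Its restriction to a Klein four-subgroup is the sum of the three nontrivial characters. Its restrictions to the subgroups of orders $3$ and $5$ are nontrivial. Thus
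\[\Spc(\catK(A_5;k))\cong\Proj(\tH_{x_V})\]
for every commutative ring $k$.
\end{example}

\begin{example}\label{ex:PSL}
Let $G=\on{PSL}_2(8)$ and let $k$ be a field of characteristic $3$. The $3$-subgroups up to conjugacy are $1<C_3<C_9$. For each $m\geq1$, the values $(2m+2,2m,0)$ define a Borel--Smith function. By \cite{Mil25a}, every conjugation-invariant Borel--Smith function on the $p$-subgroups of a finite group is the h-mark function of an endotrivial. The resulting endotrivial $x$ is ample by Theorem \ref{thm:A}.

Since $G$ is simple, $C_3$ acts nontrivially on each nontrivial irreducible representation. There are finitely many of these, so there is a constant $m_0$ with
\[\dim V^{C_3}-\dim V^{C_9}\leq m_0\,(\dim V-\dim V^{C_3})\]
for all real representations $V$. If $m>m_0$, no positive power of $x$ is a shifted representation sphere.
\end{example}

\subsection{An ample family without an ample member}
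Our last example shows that, outside the nef case, ampleness of a family does not reduce to ampleness of one twist.

\begin{example}\label{ex:family}
Let $G=C_{p^3}$ and let $k$ be a field of characteristic $p$. For $i=0,1,2$, let $H_i$ be the subgroup of order $p^i$, and let $w_i$ be the sphere of a complex character with kernel $H_i$. Let $a_i\colon\bbone\to w_i$ be induced by the inclusion of $S^0$, and let $u_i\colon\bbone\to w_i[-2]$ be the fundamental class.

The set $\open(u_i)$ is the union of the strata of the subgroups $Q\leq H_i$. The section $a_i$ is invertible on the strata with $Q>H_i$. On the stratum of the trivial subgroup, $a_1$ is the mod $p$ Euler class of a $p$th power of a character, so it is zero. Therefore
\[\open(u_1)\subseteq\open(u_2),\qquad\open(a_1)\subseteq\open(a_0),\]
and the sets $\open(u_1)$ and $\open(a_1)$ cover the spectrum.

By \eqref{eq:nil} and Observation \ref{obs:cone}, for large $n$ we can write $u_1^n=u_2^2\,t$ and $a_1^n=a_0^2\,t'$. Here $t$ is a section of $w_1^n\otimes w_2^{-2}$, and $t'$ is a section of $w_1^n\otimes w_0^{-2}$. The sets $\open(t)$ and $\open(t')$ again cover the spectrum.

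The endotrivial $w=w_0\otimes w_1\otimes w_2$ is ample by Theorem \ref{thm:A}. As $f$ ranges over the sections of the powers $w^j$, the sets $\open(f\otimes t^{\otimes j})$ and $\open(f\otimes t'^{\otimes j})$ therefore form a basis. This shows that
\[x=w_0\otimes w_1^{n+1}\otimes w_2^{-1},\qquad x'=w_0^{-1}\otimes w_1^{n+1}\otimes w_2\]
form an ample family. However, the marks of $x^\alpha\otimes x'^\beta$ drop by $2(\alpha-\beta)$ from $1$ to $H_1$, and by $2(\beta-\alpha)$ from $H_2$ to $G$. These numbers cannot both be positive, so no such product is ample.
\end{example}

\end{document}
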